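# Exact invariant two-forms of Anosov diffeomorphisms on infranilmanifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $f$ be an Anosov symplectomorphism of an infranilmanifold whose stable and unstable distributions are $C^1$. We show that $f$ preserves no nonzero continuous exact 2-form. This proves the symplecto-rigidity conjecture of Gogolev and Rodriguez Hertz for such maps, and in particular for all 2-pinched ones. We also show that an arbitrary Anosov diffeomorphism of an infranilmanifold preserves no nonzero exact $C^1$ 2-form of constant rank.

## 1. Introduction

A topologically transitive diffeomorphism preserves at most one continuous volume form of given total volume. It is natural to ask whether an invariant symplectic form is likewise determined by its cohomology class. The question matters in the smooth classification of Anosov systems. A $C^1$ conjugacy between two symplectomorphisms pulls the symplectic form back to a continuous invariant form, and one would like to know that this is the original form.

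Throughout, manifolds are connected and Anosov diffeomorphisms are $C^\infty$. By an infranilmanifold we mean a closed manifold finitely covered by a nilmanifold. Every known Anosov diffeomorphism is topologically conjugate to one on such a manifold. A continuous form is called exact if it is exact as a current.

*Definition* 1.1 ([8]). A symplectomorphism $f$ of a closed manifold $(M,\omega)$ is *symplecto-rigid* if it preserves no nonzero continuous exact 2-form. Equivalently, $\omega$ is the only continuous $f$-invariant symplectic form in its cohomology class.

A. Gogolev and F. Rodriguez Hertz conjectured that every Anosov symplectomorphism is symplecto-rigid [8, Conj. 1.1]. For hyperbolic automorphisms, the vanishing of invariant exact 2-forms is due to Y. Fang [3]. Gogolev and Rodriguez Hertz proved their conjecture for small perturbations of automorphisms of $\mathbb T^4$, and for a residual set of Anosov symplectomorphisms. U. Hamenstädt had earlier treated the analogous question for geodesic flows with $C^1$ splitting [5].

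Our main result is global. It needs neither closeness to an automorphism nor any hypothesis on the action of $f$ on the fundamental group.

THEOREM 1.2. *Let $f$ be an Anosov symplectomorphism of an infranilmanifold. If the stable and unstable distributions of $f$ are $C^1$, then $f$ is symplecto-rigid.*

An Anosov symplectomorphism is *2-pinched* if, for some $n>0$ and all $x$,
$$\|Df^n|_{E^u(x)}\|<\|(Df^n|_{E^u(x)})^{-1}\|^{-2}.$$
This condition is $C^1$ open, and it implies that the splitting is $C^{1+\varepsilon}$ for some $\varepsilon>0$ (see [8, §2.1]). The bootstrap results of [8] assume this regularity together with symplecto-rigidity. On infranilmanifolds the second assumption can now be dropped.

COROLLARY 1.3. *Let $f_1$ and $f_2$ be Anosov symplectomorphisms of an infranilmanifold $(M,\omega)$, conjugate by a $C^1$ diffeomorphism $h$ homotopic to the identity.*

1. *If the splitting of $f_1$ is $C^1$, then $h^*\omega=\omega$.*
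2. *If both splittings are $C^{1+\varepsilon}$ with $0<\varepsilon<1$, then $h$ is $C^{2+\varepsilon}$.*
3. *If both maps are 2-pinched, then $h$ is $C^\infty$.*

As in the algebraic case [3], there is a consequence for time changes of suspensions.

COROLLARY 1.4. *Let $f$ be as in Theorem* 1.2, *and consider its suspension flow under a smooth roof function $r>0$. If the sum of the strong stable and strong unstable distributions is $C^1$, then $r$ is cohomologous to a constant.*

We deduce Theorem 1.2 from the following result, which involves no symplectic structure. Its first case applies to every Anosov diffeomorphism of an infranilmanifold, however irregular the splitting.

THEOREM 1.5. *Let $f$ be an Anosov diffeomorphism of an infranilmanifold, and let $\eta$ be a continuous, exact, $f$-invariant 2-form of constant rank. Suppose that either*

1. *$\eta$ is $C^1$ or, more generally, $\ker\eta$ is the tangent distribution of a $C^1$ foliation, or*
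2. *the stable and unstable distributions of $f$ are $C^1$.*

*Then $\eta=0$.*

The rank is automatically constant whenever $Df$ admits unstable holonomies (Proposition 3.4). This gives Theorem 1.2, and also the following.

COROLLARY 1.6. *Let $f$ be a $C^\infty$ diffeomorphism sufficiently $C^1$ close to a hyperbolic automorphism of a nilmanifold. Then $f$ preserves no nonzero exact 2-form of class $C^1$.*

We do not prove the conjecture in full. When the splitting is not $C^1$, we only treat forms satisfying the first hypothesis of Theorem 1.5. We also use the topology of infranilmanifolds in an essential way.

The idea of the proof is to integrate a primitive of $\eta$ over loops made of one stable and one unstable segment. For a central homotopy class $\gamma$, let $\nu(\gamma)$ be the largest absolute value of such an integral. Then $\nu$ is subadditive and invariant under $f_*$. The main point is that an extremal loop is tangent to $\ker\eta$, and that this forces $\nu(\gamma^n)=n\nu(\gamma)$. A hyperbolic matrix preserves no nonzero seminorm, so $\nu=0$, and we continue up the central series. The integrals we use are close relatives of the periodic cycle functionals of A. Katok and A. Kononenko [10]. The idea of playing linear growth of an action against distortion in a group appears in L. Polterovich's work on Hamiltonian diffeomorphisms [12].

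In Section 2 we analyze extrema of the flux of $\eta$ through stable–unstable rectangles. In Section 3 we carry out the global argument, show that the rank is constant, and prove the results above.

## 2. Extrema of the flux through rectangles

In this section $f$ is an Anosov diffeomorphism of a closed manifold $M$, with universal cover $X$ and deck group $\Gamma$. We use the same symbols for forms, distributions and foliations on $M$ and for their lifts to $X$.

2.1. *Preliminaries.* We make the following assumptions.

(A0) Every stable leaf in $X$ meets every unstable leaf in exactly one point.

(A1) $\eta$ is a continuous, exact, $f$-invariant 2-form on $M$ of constant rank $2k>0$.

We also assume one of the following.

(A2) $\mathcal K=\ker\eta$ is the tangent distribution of a $C^1$ foliation.

(A2′) $E^s$ and $E^u$ are $C^1$.

If $\eta$ is $C^1$, then (A2) follows from (A1). Indeed, $\mathcal K$ is then a $C^1$ distribution, it is involutive because $d\eta=0$, and the Frobenius theorem applies.

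Fix a continuous 1-form $\theta$ on $M$ with $d\theta=\eta$ as currents. One exists because the primitive given by Hodge theory lies in $W^{1,p}$ for every finite $p$. Smoothing $\theta$ shows that $\int_{\partial c}\theta=\int_c\eta$ for every $C^1$ singular 2-chain $c$.

Being bounded and invariant, $\eta$ vanishes on $E^s\times E^s$ and on $E^u\times E^u$. Hence $\mathcal K=\mathcal K^s\oplus\mathcal K^u$, where $\mathcal K^s\subset E^s$ and $\mathcal K^u\subset E^u$ both have codimension $k$. Let $K^s(x)$ be the set of points joined to $x$ by piecewise $C^1$ paths tangent to $\mathcal K^s$, and define $K^u(x)$ in the same way.

Choose a stable leaf $S$ and an unstable leaf $U$ in $X$. By (A0), projection along the two foliations gives a homeomorphism $X\cong S\times U$. The stable leaves become the sets $S\times\{b\}$, and the unstable leaves become the sets $\{a\}\times U$. Under (A2′) this homeomorphism is a $C^1$ diffeomorphism.

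Let $G$ be the group generated by $\Gamma$ and a lift $\tilde f$ of $f$. It preserves $\eta$ and acts by product maps, which we write as $g(a,b)=(ga,gb)$. Since $M$ is compact and $\tilde f^{-1}$ contracts unstable leaves, we have:

(∗) If $x$ and $x'$ lie on one unstable leaf of $X$, there are $g_n\in G$ and $p\in X$ such that $g_nx\to p$ and the leafwise distance from $g_nx$ to $g_nx'$ tends to $0$.

The leaves are simply connected and $\eta$ vanishes on them. Thus the integral of $\theta$ along a path in a leaf depends only on the endpoints. Write
$$s_b(a,a')=\int_{(a,b)}^{(a',b)}\theta,\qquad u_a(b,b')=\int_{(a,b)}^{(a,b')}\theta$$
for these integrals. They are $\Gamma$-invariant. They are also continuous in all variables, since compact pieces of leaves vary continuously in the $C^1$ topology.

*Definition* 2.1. The *flux* through the rectangle determined by $a,a'\in S$ and $b,b'\in U$ is
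$$\Delta(a,a';b,b')=s_b(a,a')+u_{a'}(b,b')+s_{b'}(a',a)+u_a(b',b).$$

The flux is continuous. It is antisymmetric and additive in each of the pairs $(a,a')$ and $(b,b')$. It equals the integral of $\eta$ over any 2-chain bounded by the four sides, so it is $G$-invariant.

The following is the result we need from this section.

THEOREM 2.2. *Assume* (A0), (A1), *and either* (A2) *or* (A2′). *Let $a_0\in S$ and $b,b'\in U$, and suppose that the function*
$$F(a)=\Delta(a_0,a;b,b')$$
*does not change sign on $S$. Then*

1. *$(a_0,b')\in K^u(a_0,b)$, and*
2. *$F(a)=0$ whenever $(a,b)\in K^s(a_0,b)$.*

*The same statements hold with the stable and unstable directions exchanged.*

The last sentence follows from the rest on replacing $f$ by $f^{-1}$. Under (A2) we prove the theorem by projecting small rectangles to the local leaf space of $\mathcal K$. Under (A2′) we do not know that $\mathcal K$ is integrable. In that case $F$ is $C^1$, and we study the directions of $dF$ near the set of extrema. Both arguments also show that $\mathcal K^u$ is tangent to a $C^1$ foliation of each unstable leaf, and likewise for $\mathcal K^s$.

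2.2. *Integrable kernels.* Assume (A2), and let $p\in X$. Choose $C^1$ coordinates $(\pi^s,\kappa^s,\pi^u,\kappa^u)$ centered at $p$, with $\pi^s$ and $\pi^u$ taking values in $\mathbb R^k$. We require that $\pi=(\pi^s,\pi^u)$ satisfy $\ker d\pi=\mathcal K$, and that
$$E^s(p)=\ker d(\pi^u,\kappa^u),\qquad E^u(p)=\ker d(\pi^s,\kappa^s).$$
Such coordinates come from any foliation chart by a linear change, because $\mathcal K=\mathcal K^s\oplus\mathcal K^u$.

Take the domain of the chart to be a product $V=B^s\times B^u$ of balls of equal radius in the variables $(\pi^s,\kappa^s)$ and $(\pi^u,\kappa^u)$. Make it so small that $E^s$ and $E^u$ have slope at most $1/2$ over the respective factors. Let $V'$ be the concentric product with a quarter of the radius. Stable plaques through points of $V'$ are then graphs over $B^s$, and unstable plaques through points of $V'$ are graphs over $B^u$.

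LEMMA 2.3. *On each such stable plaque, $\pi^u$ is a $C^1$ function of $\pi^s$ alone. Its derivative has norm at most $1/2$, and tends to $0$ as the point of evaluation tends to $p$. The level sets of $\pi^s$ in the plaque are integral manifolds of $\mathcal K^s$. The symmetric statements hold for unstable plaques.*

*Proof.* The vectors of $E^s$ killed by $d\pi^s$ form a subspace of codimension $k$. This subspace contains $\mathcal K^s$, and so equals it. Hence $d\pi^u$ also vanishes on it. The level sets of $\pi^s$ in $B^s$ are convex, so $\pi^u$ is constant on them. The bounds on the derivative follow from the slope condition and the continuity of $E^s$. □

Consider a rectangle with corners in $V'$ whose adjacent corners lie on common plaques. Represent each side by the lift to its plaque of a straight segment in $B^s$ or $B^u$. Call the resulting loop $c$, and fill it by the affine cone from one corner.

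The value $\eta(v,w)$ depends only on the base point, on $d\pi(v)$ and on $d\pi(w)$. In particular, $\eta_p$ defines a constant symplectic form $\bar\eta$ on $\mathbb R^k\times\mathbb R^k$ for which both factors are Lagrangian. Let $\bar A(\pi c)$ be the $\bar\eta$-area enclosed by the projected loop. Integration over the cone gives

(1) $$|\Delta-\bar A(\pi c)|\le\epsilon\cdot\operatorname{length}(\pi c)^2,$$

where $\Delta$ is the flux through the rectangle and $\epsilon\to0$ as the corners tend to $p$. If the four corners have the same image under $\pi$, then $\pi c$ is constant by Lemma 2.3, and $\Delta=0$.

*Proof of Theorem* 2.2 *under* (A2). Apply (∗) to $x=(a_0,b)$ and $x'=(a_0,b')$. Put $x_n=g_nx$ and $x'_n=g_nx'$, and work in the chart at $p$. Set
$$\rho_n=|\pi^u(x'_n)-\pi^u(x_n)|.$$
If $\rho_n=0$ for some large $n$, then $x'_n\in K^u(x_n)$ by Lemma 2.3, and the first assertion follows. Otherwise, pass to a subsequence along which $(\pi^u(x'_n)-\pi^u(x_n))/\rho_n$ converges to a unit vector $w$.

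Fix $v\in\mathbb R^k$. Let $y_n$ be the point on the stable plaque of $x_n$ with
$$\pi^s(y_n)=\pi^s(x_n)+\rho_nv,\qquad \kappa^s(y_n)=\kappa^s(x_n).$$
Let $y'_n$ be the intersection of the unstable plaque of $y_n$ with the stable plaque of $x'_n$. All four points tend to $p$. Put
$$P_n=\pi^s(y'_n)-\pi^s(x'_n),\qquad Q_n=\pi^u(y'_n)-\pi^u(y_n).$$
Adding the increments of $\pi$ around the rectangle and using Lemma 2.3, we find
$$P_n=\rho_nv+o(\rho_n+|Q_n|),\qquad Q_n=\rho_nw+o(\rho_n+|P_n|).$$
Therefore $P_n/\rho_n\to v$ and $Q_n/\rho_n\to w$. After translation and rescaling by $1/\rho_n$, the projected loops converge, in the $C^1$ sense on each side, to the parallelogram spanned by $(v,0)$ and $(0,w)$. By (1), the fluxes $\Delta_n$ satisfy
$$\Delta_n/\rho_n^2\longrightarrow\bar\eta\big((v,0),(0,w)\big).$$
We can give this limit either sign by the choice of $v$. But each $\Delta_n$ is a value of $F$, by $G$-invariance of the flux. This contradiction proves the first assertion.

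Now let $(a_1,b)\in K^s(x)$. Choose a path $t\mapsto(\alpha(t),b)$ tangent to $\mathcal K^s$ from $x$ to $(a_1,b)$. By the first assertion, there is also a path $r\mapsto(a_0,\beta(r))$ tangent to $\mathcal K^u$ from $x$ to $x'$. Subdivide $[0,1]^2$ into squares so small that the continuous map
$$(t,r)\mapsto(\alpha(t),\beta(r))$$
sends each of them into some $V'$. Let $\Lambda$ be the leaf of $\mathcal K$ through $x$.

Suppose that the left and bottom sides of one square are mapped into $\Lambda$. Their union is connected and $\pi(\Lambda\cap V)$ is countable, so $\pi$ takes a single value $(c^s,c^u)$ on them. Any point $z$ in the image of the square shares an unstable plaque with a point of the bottom side, and a stable plaque with a point of the left side. By Lemma 2.3,
$$|\pi^s(z)-c^s|\le\tfrac12|\pi^u(z)-c^u|\le\tfrac14|\pi^s(z)-c^s|.$$
Hence $\pi(z)=(c^s,c^u)$. So the whole square is mapped into $\Lambda$, and the flux through it is zero.

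Starting from the lower left corner, we obtain this conclusion for every square by induction. Additivity gives $F(a_1)=0$. □

2.3. *Splittings of class $C^1$.* Assume (A2′), and identify $E^s(a,b)$ with $T_aS$ and $E^u(a,b)$ with $T_bU$. For $C^1$ paths $\alpha$ from $a_0$ to $a$ and $\beta$ from $b$ to $b'$, Stokes' formula reads
$$\Delta(a_0,a;b,b')=\int_0^1\!\!\int_0^1\eta_{(\alpha(t),\beta(r))}\big(\dot\alpha(t),\dot\beta(r)\big)\,dt\,dr.$$
Thus $F$ is $C^1$, and
$$dF(a)=\int_0^1\eta_{(a,\beta(r))}\big(\,\cdot\,,\dot\beta(r)\big)\,dr.$$
In particular, the last integral does not depend on the choice of $\beta$.

Let $p=(\bar a,\bar b)\in X$, and trivialize $T^*S$ near $\bar a$. Define $\Psi_a(y)\in T_a^*S$ by the same integral, taken along a path from $\bar b$ to $y\in U$. Then

(2) $$dF(a)=\Psi_a(b')-\Psi_a(b).$$

The map $\Psi_a$ is $C^1$, with derivative $w\mapsto\eta_{(a,y)}(\cdot,w)$, and it depends continuously on $a$ in the local $C^1$ topology. This derivative has rank $k$. Its kernel is $\mathcal K^u(a,y)$, and its image is the annihilator of $\mathcal K^s(a,y)$.

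Choose a linear map $\ell:T^*_{\bar a}S\to\mathbb R^k$ which is injective on the image of $D\Psi_{\bar a}(\bar b)$. Choose further functions $\kappa$, vanishing at $\bar b$, such that $(\ell\circ\Psi_{\bar a},\kappa)$ are local coordinates on $U$.

Apply the inverse function theorem with $a$ as a parameter. For $a$ near $\bar a$, the map $(q,\kappa)=(\ell\circ\Psi_a,\kappa)$ is a diffeomorphism onto a fixed product of balls, and its domain contains a fixed neighborhood of $\bar b$. Its inverse depends continuously on $a$ in the $C^1$ topology. Since $\Psi_a$ and $\ell\circ\Psi_a$ have the same rank, in these coordinates

(3) $$\Psi_a=\psi_a(q),\qquad \ell\circ\psi_a=\mathrm{id},$$

where $D\psi_a(q)$ is injective and jointly continuous in $(a,q)$. The level sets of $q$ are connected integral manifolds of $\mathcal K^u$. So $\mathcal K^u$ is tangent to a $C^1$ foliation of each unstable leaf, and by symmetry the same holds for $\mathcal K^s$.

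LEMMA 2.4. *Suppose that $dF(a_*)=0$. Then*

1. *$(a_*,b')\in K^u(a_*,b)$, and*
2. *if $a_j\to a_*$, $dF(a_j)\ne0$ and $dF(a_j)/|dF(a_j)|\to\xi$, then $\xi$ vanishes on $\mathcal K^s(a_*,b)$.*

*Proof.* The group $G$ acts on $S$ and $U$ by $C^1$ diffeomorphisms and preserves $\Delta$, $\mathcal K^s$ and $\mathcal K^u$. Both statements are therefore unaffected when we move all the points by one element of $G$. By (∗), we may assume that $(a_*,b)$ and $(a_*,b')$ lie in a neighborhood of some $p$ on which (3) holds.

Let $q(a)$ and $q'(a)$ be the $q$-coordinates of $(a,b)$ and $(a,b')$. By (2), $q(a_*)=q'(a_*)$, which gives the first statement.

Call this common value $q_*$. Both $q(a_j)$ and $q'(a_j)$ tend to $q_*$. Put $d_j=q'(a_j)-q(a_j)$. Then (2) and (3) give
$$dF(a_j)=D\psi_{a_*}(q_*)\,d_j+o(|d_j|).$$
Since $D\psi_{a_*}(q_*)$ is injective, $\xi$ belongs to its image. That image is the annihilator of $\mathcal K^s(a_*,b)$. □

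We finish with a version of J.-M. Bony's argument for the invariance of closed sets under tangent vector fields [2].

*Proof of Theorem* 2.2 *under* (A2′). Changing the sign of $\eta$ if necessary, assume $F\le0$. The closed set $Z=F^{-1}(0)$ contains $a_0$, and $dF$ vanishes on $Z$. So the first assertion follows from Lemma 2.4.

For the second, we show that $Z$ is a union of leaves of the $C^1$ foliation of $S$ tangent to $\mathcal K^s(\cdot,b)$. Work in a foliation chart centered at a point of $Z$. In this chart the plaques are parallel to a fixed subspace $P$ of Euclidean space. Let $a$ be close to the center, and let $a_*$ be a point of $Z$ nearest to $a$. We claim that

(4) $$a-a_*\perp P.$$

We may assume $a\ne a_*$. The restriction to $Z$ of the function
$$\chi(z)=|z-a|^2+|z-a_*|^2$$
has a strict minimum at $a_*$. Let $a_j$ maximize $F-\chi/j$ on a small closed ball about $a_*$. Comparison with the value at $a_*$ shows that $F(a_j)\to0$ and $\chi(a_j)\le\chi(a_*)$. Hence $a_j\to a_*$.

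For large $j$ the maximum is therefore interior, and $dF(a_j)=d\chi(a_j)/j$. The gradients of $\chi$ at $a_j$ tend to $2(a_*-a)\ne0$. Now (4) follows from Lemma 2.4.

Let $D$ be the squared distance to $Z$ in the chart, and let $e\in P$ be a unit vector. By (4),
$$D(a+te)\le|a+te-a_*|^2=D(a)+t^2.$$
Exchanging $a$ and $a+te$, we get $|D(a+te)-D(a)|\le t^2$ near the center of the chart. So $D$ is constant along the plaques there. Thus $Z$ meets each leaf in a set which is both open and closed in that leaf, and the second assertion follows. □

## 3. Invariant forms on infranilmanifolds

We now let $M$ be an infranilmanifold. Some characteristic subgroup of finite index in $\pi_1(M)$ corresponds to a nilmanifold cover. The map $f$ lifts to this cover, as do the hypotheses of Theorems 1.2 and 1.5. In proving these theorems we may therefore assume that $M$ is a nilmanifold, with fundamental group $\Gamma$.

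By the theorem of Franks and Manning [4], [11], an Anosov diffeomorphism of a nilmanifold is topologically conjugate to a hyperbolic automorphism. We use the following standard consequences.

- Assumption (A0) holds.
- Periodic points are dense in $M$, and so is every stable and every unstable leaf.
- The map $f^*-\mathrm{id}$ is invertible on $H^1(M,\mathbb R)$.
- Let $1=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_m=\Gamma$ be the upper central series, and define $f_*$ by $\tilde f\circ\gamma=f_*(\gamma)\circ\tilde f$. Then each $\Gamma_{i+1}/\Gamma_i$ is free abelian of finite rank, and $f_*$ acts on it by a hyperbolic matrix.

3.1. *Actions of homoclinic loops.* Let $\eta=d\theta$ be continuous and invariant. The form $f^*\theta-\theta$ is closed. After adding a smooth closed form to $\theta$, we may assume that

(5) $$\oint(f^*\theta-\theta)=0\quad\text{over every loop in }M.$$

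For $\gamma\in\Gamma$ put $T_\gamma(a,b)=(\gamma a,b)$. This defines an action of $\Gamma$ on $X$ by homeomorphisms. We can travel from $x$ to $\gamma x$ by following a stable leaf to $T_\gamma x$ and then following an unstable leaf. Let $\varphi_\gamma(x)$ be the integral of $\theta$ along this path. Explicitly,

(6) $$\varphi_\gamma(a,b)=s_b(a,\gamma a)+u_{\gamma a}(b,\gamma b)=s_b(a,\gamma a)+u_a(\gamma^{-1}b,b).$$

LEMMA 3.1. *The functions $\varphi_\gamma$ are continuous and satisfy*

1. *$\varphi_\gamma\circ\delta=\varphi_{\delta^{-1}\gamma\delta}$ for $\delta\in\Gamma$, and $\varphi_{f_*\gamma}\circ\tilde f=\varphi_\gamma$;*
2. *$\varphi_{\gamma\delta}=\varphi_\delta+\varphi_\gamma\circ T_\delta$;*
3. *$\varphi_\gamma(a,b)-\varphi_\gamma(a',b)=\Delta(a,a';b,\gamma^{-1}b)$;*
4. *$\varphi_\gamma(a,b)-\varphi_\gamma(a,b')=\Delta(a,\gamma a;b,b')$.*

*Proof.* Continuity is clear from (6). The maps $\delta$ and $\tilde f$ take paths of the above kind to paths of the same kind, and each such path projects to a loop in $M$. So the first statement follows from the $\Gamma$-invariance of $\theta$ and from (5).

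For the second statement, add the two identities
$$\varphi_\delta(a,b)=s_b(a,\delta a)+u_a(\delta^{-1}b,b),$$
$$\varphi_\gamma(\delta a,b)=s_b(\delta a,\gamma\delta a)+u_a(\delta^{-1}\gamma^{-1}b,\delta^{-1}b).$$

For the third, use the last expression in (6) together with
$$s_b(a,\gamma a)-s_b(a',\gamma a')=s_b(a,a')+s_{\gamma^{-1}b}(a',a).$$

For the fourth, use the middle expression in (6) together with
$$u_{\gamma a}(b,\gamma b)-u_{\gamma a}(b',\gamma b')=u_{\gamma a}(b,b')+u_a(b',b).$$
□

PROPOSITION 3.2. *Assume* (A1) *and either* (A2) *or* (A2′). *If $\varphi_\gamma$ attains its maximum or its minimum over $X$ at $x$, then $\varphi_{\gamma^n}(x)=n\varphi_\gamma(x)$ for all $n\ge1$.*

*Proof.* Write $x=(a,b)$. By Lemma 3.1.4, the function $b'\mapsto\Delta(a,\gamma a;b,b')$ does not change sign. The first assertion of Theorem 2.2, with the two directions exchanged, gives
$$(\gamma a,b)\in K^s(a,b).$$
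By Lemma 3.1.3, the function $a'\mapsto\Delta(a,a';b,\gamma^{-1}b)$ does not change sign either. By the second assertion of Theorem 2.2, it vanishes at $a'=\gamma a$. This says that $\varphi_\gamma(T_\gamma x)=\varphi_\gamma(x)$.

Hence $T_\gamma x$ is again an extremum, and by induction $\varphi_\gamma(T_\gamma^jx)=\varphi_\gamma(x)$ for all $j\ge0$. Lemma 3.1.2 now gives
$$\varphi_{\gamma^n}(x)=\sum_{j=0}^{n-1}\varphi_\gamma(T_\gamma^jx)=n\varphi_\gamma(x).$$
□

*Proof of Theorem* 1.5. Suppose that $\eta$ has rank $2k>0$. We show by induction on $i$ that $\varphi_\gamma=0$ for all $\gamma\in\Gamma_i$. This is trivial for $i=0$.

Assume it for $i$, and let $\gamma\in\Gamma_{i+1}$. By Lemma 3.1.2, $\varphi_{\zeta\gamma}=\varphi_\gamma$ for every $\zeta\in\Gamma_i$. So $\varphi_\gamma$ depends only on the class of $\gamma$ in $\Gamma_{i+1}/\Gamma_i\cong\mathbb Z^d$. This class is central in $\Gamma/\Gamma_i$, so $\varphi_\gamma$ is $\Gamma$-invariant by Lemma 3.1.1. As $M$ is compact, we may define a function on $\mathbb Z^d$ by
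$$\nu(\gamma)=\max_X|\varphi_\gamma|.$$

Lemma 3.1 gives
$$\nu(\gamma\delta)\le\nu(\gamma)+\nu(\delta),\qquad \nu(\gamma^{-1})=\nu(\gamma),\qquad \nu(f_*\gamma)=\nu(\gamma).$$
Apply Proposition 3.2 at a point where $|\varphi_\gamma|$ is largest. We get $\nu(\gamma^n)\ge n\nu(\gamma)$, and equality holds by subadditivity.

Thus $\nu$ extends to a seminorm on $\mathbb Q^d$. It is bounded by a multiple of the standard norm, so it extends further to an $f_*$-invariant seminorm on $\mathbb R^d$. Such a seminorm vanishes on both the contracting and the expanding subspace of $f_*$. These span $\mathbb R^d$, so $\nu=0$. This completes the induction.

By Lemma 3.1.3, we now have $\Delta(a,a';b,\gamma b)=0$ for all $\gamma\in\Gamma$. Since stable leaves are dense in $M$, the orbit $\Gamma b$ is dense in $U$. Hence $\Delta$ vanishes identically. The first assertion of Theorem 2.2 then shows that $K^u(x)$ is the entire unstable leaf of $x$. This is impossible, because $K^u(x)$ is a leaf of a $C^1$ foliation of codimension $k>0$ in that unstable leaf. □

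3.2. *Constancy of the rank.* It remains to remove the hypothesis on the rank. For this we need a way to transport tangent vectors along unstable leaves.

*Definition* 3.3. We say that $Df$ *admits unstable holonomies* if there are linear isomorphisms $H_{xy}:T_xM\to T_yM$, defined for $y\in W^u(x)$, such that
$$H_{yz}H_{xy}=H_{xz},\qquad Df\circ H_{xy}=H_{fx,fy}\circ Df,$$
and such that, for each $R$, $H$ is continuous on the set of pairs at leafwise distance at most $R$.

A continuous invariant tensor field need not be preserved by these maps. The following weaker statement is enough for us.

PROPOSITION 3.4. *Let $f$ be an Anosov diffeomorphism with dense periodic points and dense unstable leaves, and suppose that $Df$ admits unstable holonomies. Then every continuous invariant tensor field vanishes either everywhere or nowhere. In particular, every continuous invariant 2-form has constant rank.*

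*Proof.* Let $\sigma$ be such a field, and let $H$ also denote the induced maps on tensors. Put
$$L(x)=\operatorname{span}\{H_{yx}\sigma(y):y\in W^u(x)\},$$
$$L_0(x)=\operatorname{span}\{H_{yx}\sigma(y)-H_{zx}\sigma(z):y,z\in W^u(x)\}.$$
Then $L(x)=L_0(x)+\mathbb R\sigma(x)$.

Both families of subspaces are preserved by $H$, so their dimensions are constant along unstable leaves. These dimensions are also lower semicontinuous, by the continuity of $\sigma$, of $H$ and of the unstable foliation. For each of them, the set where it is smallest is therefore a nonempty closed union of unstable leaves, and so is all of $M$. Hence $\dim L$ and $\dim L_0$ are constant.

Suppose that $\sigma$ is not identically zero. Choose a periodic point $p$, of period $l$, with $\sigma(p)\ne0$. Let $A$ be the map induced by $Df^{-l}$ on tensors at $p$. For $y\in W^u(p)$ and $y_n=f^{-ln}y$ we have
$$A^nH_{yp}\sigma(y)=H_{y_np}\sigma(y_n)\longrightarrow\sigma(p).$$
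So $A^nv\to0$ for every $v\in L_0(p)$, while $A\sigma(p)=\sigma(p)$. It follows that $\sigma(p)\notin L_0(p)$. Therefore $\dim L=\dim L_0+1$ everywhere, and $\sigma$ has no zeros.

For the last statement, apply this to the exterior powers of the 2-form. □

*Proof of Theorem* 1.2. We construct unstable holonomies from the parallel transport introduced by M. Kanai [9]. In the $C^1$ product coordinates on $X$, the spaces $E^s(a,b)$ for $b\in U$ are all identified with $T_aS$. This defines $H$ on $E^s$. Both $E^s$ and $E^u$ are Lagrangian, so $\omega$ identifies $E^u$ with the dual of $E^s$. We define $H$ on $E^u$ by duality.

The resulting maps are continuous and commute with $\Gamma$ and $\tilde f$, so they satisfy Definition 3.3. By Proposition 3.4, a continuous invariant exact 2-form has constant rank. By Theorem 1.5, it is zero. □

*Proof of Corollary* 1.3. We may assume $h\circ f_1=f_2\circ h$. The form $h^*\omega-\omega$ is continuous and $f_1$-invariant. It is exact because $h$ is homotopic to the identity. So Theorem 1.2 gives the first statement.

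Under the hypotheses of the second or third statement, both $f_1$ and $f_2$ are symplecto-rigid by Theorem 1.2. For symplecto-rigid $f_1$ and $f_2$, these two statements are precisely Theorem 1.6 and Corollary 1.7 of [8]. □

*Proof of Corollary* 1.4. Let $Y$ be the generator of the flow. Let $\lambda$ be the 1-form with $\lambda(Y)=1$ which vanishes on the two strong distributions. By hypothesis $\lambda$ is $C^1$. It is invariant under the flow, so $d\lambda$ is invariant and $\iota_Yd\lambda=0$.

The restriction of $d\lambda$ to the cross-section $M$ is therefore a continuous exact form preserved by the return map $f$. It vanishes by Theorem 1.2, and hence $d\lambda=0$.

The map $f^*-\mathrm{id}$ is invertible on $H^1(M,\mathbb R)$, since this holds on a finite cover. So the first real cohomology of the mapping torus is spanned by the class of its projection to the circle. Integrating $\lambda$ over closed orbits, we obtain a constant $c$ such that
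$$\sum_{j=0}^{n-1}r(f^jp)=cn\quad\text{whenever }f^np=p.$$
By the Livšic theorem, $r$ is cohomologous to $c$. □

*Proof of Corollary* 1.6. Split the tangent bundle according to the moduli of the eigenvalues of the automorphism. This splitting is dominated, so it persists as an $f$-invariant splitting $TM=\bigoplus E_i$. Its summands are $\beta$-Hölder for an exponent $\beta>0$ which is uniform in a $C^1$ neighborhood of the automorphism (see [6]).

For a suitable metric, and for $f$ close enough to the automorphism, the numbers $\|Df|_{E_i}\|\,\|(Df|_{E_i})^{-1}\|$ are as close to $1$ as we like. The rates of hyperbolicity stay bounded away from $1$. We may thus assume that
$$\|Df|_{E_i}\|\,\|(Df|_{E_i})^{-1}\|\cdot\max\big(\|Df|_{E^s}\|,\|Df^{-1}|_{E^u}\|\big)^\beta<1.$$
A $\beta$-Hölder linear cocycle satisfying this fiber bunching inequality has holonomies with the properties listed in Definition 3.3 [1], [7]. Taking the direct sum over $i$, we see that $Df$ admits unstable holonomies. Proposition 3.4 and the first case of Theorem 1.5 complete the proof. □

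## References

[1] C. Bonatti, X. Gómez-Mont and M. Viana, Généricité d'exposants de Lyapunov non-nuls pour des produits déterministes de matrices, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **20** (2003), 579–624.

[2] J.-M. Bony, Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés, *Ann. Inst. Fourier* **19** (1969), 277–304.

[3] Y. Fang, A remark about hyperbolic infranilautomorphisms, *C. R. Math. Acad. Sci. Paris* **336** (2003), 769–772.

[4] J. Franks, Anosov diffeomorphisms, in *Global Analysis*, Proc. Sympos. Pure Math. **14**, Amer. Math. Soc., 1970, 61–93.

[5] U. Hamenstädt, Invariant two-forms for geodesic flows, *Math. Ann.* **301** (1995), 677–698.

[6] M. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583**, Springer, 1977.

[7] B. Kalinin and V. Sadovskaya, Cocycles with one exponent over partially hyperbolic systems, *Geom. Dedicata* **167** (2013), 167–188.

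[8] A. Gogolev and F. Rodriguez Hertz, Symplecto-rigidity and bootstrap for Anosov symplectomorphisms and contact Anosov flows, preprint, arXiv:2609.10769.

[9] M. Kanai, Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations, *Ergodic Theory Dynam. Systems* **8** (1988), 215–239.

[10] A. Katok and A. Kononenko, Cocycles' stability for partially hyperbolic systems, *Math. Res. Lett.* **3** (1996), 191–210.

[11] A. Manning, There are no new Anosov diffeomorphisms on tori, *Amer. J. Math.* **96** (1974), 422–429.

[12] L. Polterovich, Growth of maps, distortion in groups and symplectic geometry, *Invent. Math.* **150** (2002), 655–686.
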